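\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\newcommand{\G}{\mathcal{G}}

\title{What survives of a log-concavity conjecture of Brenti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz disproved Brenti's log-concavity conjecture for the $\widetilde{R}$-polynomials of finite Coxeter groups. We prove that the $k$-th inequality of the conjecture, counted from the leading term, holds up to a factor depending only on $k$, uniformly over all finite Coxeter groups. We also show that, up to powers of $q$, these groups have only finitely many $\widetilde{R}$-polynomials with a given number of terms, and we determine all divisors and roots of $R$-polynomials.
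\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Polo \cite{Polo}, every polynomial in $1+q\mathbb{N}[q]$ is a Kazhdan--Lusztig polynomial of a symmetric group. No such description is known for the $R$-polynomials from which Kazhdan--Lusztig polynomials are built. As a step towards one, Brenti \cite{Brenti98,Brenti24} proposed that the $\widetilde{R}$-polynomials of finite Coxeter groups are constrained by log-concavity.

Gaetz \cite{Gaetz} recently refuted this in $S_{14}$ and in type $H_4$, where he also reports counterexamples found by Eberhardt and others. His two examples fail narrowly ($121<123$ and $64<67$). They leave open whether finiteness of the group imposes any constraint of this kind.

Here we show that it does. In a finite Coxeter group, the second coefficient of an $\widetilde{R}$-polynomial determines each later nonzero coefficient up to a factor independent of the group. Brenti's inequalities therefore hold up to constants, and the analogue of Polo's theorem fails. The proof uses modules over preprojective algebras.

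\section{On approximate log-concavity for \texorpdfstring{$\widetilde{R}$}{R-tilde}-polynomials}

Let $W$ be a Coxeter group with Bruhat order $\leq$, and write $\ell(u,v)=\ell(v)-\ell(u)$. For $u\leq v$, the $R$-polynomial \cite{KL} and the $\widetilde{R}$-polynomial have the form
\[
R_{u,v}(q)=\sum_{k\geq0}c_k\,q^k(q-1)^{\ell(u,v)-2k},
\qquad
\widetilde{R}_{u,v}(q)=\sum_{k\geq0}c_k\,q^{\ell(u,v)-2k},
\]
with $c_k=c_k(u,v)\in\mathbb{N}$ and $c_0=1$. We put $F_{u,v}(x)=\sum_k c_kx^k$, and $F_{u,v}=0$ if $u\not\leq v$. Thus $F_{u,v}$ is the reversal of the polynomial called $Q_{u,v}$ in \cite{Brenti24,Gaetz}. The statement disproved in \cite{Gaetz} is the following.

\begin{conjecture}[Brenti \cite{Brenti98,Brenti24}]
If $W$ is finite, then $c_{k-1}c_{k+1}\leq c_k^2$ for all $u\leq v$ and all $k\geq1$.
\end{conjecture}

Our main result is a corrected version.

\begin{theorem}\label{thm:main}
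Let $W$ be a finite Coxeter group. Put $C=1$ if $W$ is a symmetric group and $C=60$ otherwise. Then for all $u\leq v$ and all $k\geq1$,
\begin{equation}\label{eq:sandwich}
\binom{\lceil c_1/(Ck)\rceil}{k}\leq c_k\leq\binom{c_1}{k}
\end{equation}
and
\begin{equation}\label{eq:lc}
c_{k-1}c_{k+1}\leq(3Ck)^k\,c_k^2 .
\end{equation}
\end{theorem}

The upper bound in \eqref{eq:sandwich} is elementary and holds in any Coxeter group; the content is in the lower bound. Over all Coxeter groups, \eqref{eq:lc} fails for each $k\geq2$ whatever the factor (Example~\ref{ex:infinite}). For symmetric groups the factor must exceed $2^{k-1}/(k+1)^2$ (Example~\ref{ex:exponential}). The optimal factor is therefore $\exp(k^{1+o(1)})$. We do not determine it more precisely.

Taking $k=d+1$ in the lower bound of \eqref{eq:sandwich}, and then using the upper bound, gives a finiteness theorem.

\begin{corollary}\label{cor:finite}
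If $W$ is finite and $F_{u,v}$ has degree $d$, then $c_1\leq Cd(d+1)$. Hence only finitely many polynomials $F_{u,v}$ of degree $d$ occur in all finite Coxeter groups together.
\end{corollary}

For instance, $q^\ell+3q^{\ell-2}$ is never an $\widetilde{R}$-polynomial of a symmetric group, although $F_{u,v}=1+Nx$ occurs in infinite groups for every $N$. In contrast, these restrictions disappear once a common factor is allowed.

\begin{theorem}\label{thm:factors}
For $g\in\mathbb{Z}[x]$ with $g(0)=1$, the following are equivalent.
\begin{enumerate}
\item $g$ divides $F_{u,v}$ for some $u\leq v$ in some Coxeter group.
\item $g$ has no positive real root.
\item $g=F_{u,v}/F_{u',v'}$ for some $u\leq v$ and $u'\leq v'$ in symmetric groups.
\end{enumerate}
Consequently, a complex number $\zeta\neq1$ is a root of a nonzero $R$-polynomial if and only if it is an algebraic unit with no positive real conjugate, and symmetric groups provide all such roots.
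\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:reduction} and~\ref{sec:modules}. Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:factors}.

\section{On the second coefficient}\label{sec:reduction}

Throughout, $s$ and $t$ are simple reflections, $e$ is the identity, and $\preceq$ is the coefficientwise order on polynomials. When $vs<v$, the descent recurrence \cite[\S5.3]{BB} reads
\begin{equation}\label{eq:rec}
F_{u,v}=\begin{cases}F_{us,vs}&\text{if }us<u,\\ F_{u,vs}+xF_{us,vs}&\text{if }us>u.\end{cases}
\end{equation}
The same holds for left multiplication. It follows that $c_1\leq\ell(u,v)$ and that $F$ is multiplicative over direct products of Coxeter groups.

\begin{lemma}\label{lem:mono}
If $us>u$, then $F_{us,v}\preceq F_{u,v}$.
\end{lemma}

\begin{proof}
We induct on $\ell(v)$, the case $v=e$ being clear. Choose $t$ with $tv<v$. If $t$ is a left descent of both $u$ and $us$, or of neither, then $tu<tus$, and the claim follows from the left recurrence and induction. Otherwise $tu=us$, and $F_{us,v}=F_{u,tv}\preceq F_{u,v}$.
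\end{proof}

Finiteness of $W$ enters only through the next statement, which is proved in Section~\ref{sec:modules}.

\begin{proposition}\label{prop:key}
Let $W$ and $C$ be as in Theorem~\ref{thm:main}. Suppose $u<us\leq v$, and put $\kappa=c_1(u,v)-c_1(us,v)$. Then $F_{u,v}\succeq(1+x)^{\lceil\kappa/C\rceil}$.
\end{proposition}

To interpret this, recall that the independence polynomial $I_\Gamma(x)$ of a graph counts its independent sets by size. Such polynomials govern point counts of acyclic cluster varieties \cite{LS}, and the second case of \eqref{eq:rec} resembles the recurrence for $I_\Gamma$ at a vertex of degree $\kappa$. Proposition~\ref{prop:key} with $C=1$ says that the neighbours of this vertex behave like an independent set, as they would in a triangle-free graph. The proof below adapts the usual greedy argument for independent sets in such graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
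Write $F=F_{u,v}$ and $m=c_1$. If $m=0$, then $F=1$ by \eqref{eq:rec}. Otherwise, apply \eqref{eq:rec} until it first produces two nonzero terms. This gives
\[
F=F'+xF'',\qquad F'=F_{u',v'},\quad F''=F_{u's,v'},\qquad u'<u's\leq v'.
\]
Write $c'_k$ and $c''_k$ for the coefficients of $F'$ and $F''$. Then $c'_1=m-1$, and $F''\preceq F'\preceq F$ by Lemma~\ref{lem:mono}.

First we claim that
\begin{equation}\label{eq:ratio}
(k+1)c_{k+1}\leq(m-k)c_k\qquad(k\geq0).
\end{equation}
By induction on $m$ we have $(k+1)c'_{k+1}\leq(m-1-k)c'_k$ and $kc''_k\leq(m-k)c''_{k-1}$. Adding these to $c''_k\leq c'_k$ proves \eqref{eq:ratio}. The upper bound in \eqref{eq:sandwich} follows.

Next we claim that if $a\in\mathbb{N}$ and $F\not\succeq(1+x)^{a+1}$, then
\begin{equation}\label{eq:greedy}
c_k\geq\binom{N}{k},\qquad\text{where }N=m-(k-1)Ca\text{ and }k\geq1.
\end{equation}
Here binomial coefficients with negative upper entry are read as zero. The claim is clear if $m=0$ or $k=1$. Otherwise, the hypothesis on $F$ passes to $F'$ and $F''$. Proposition~\ref{prop:key} applied to $F'$ gives $c''_1\geq m-1-Ca$. By induction on $m$,
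\[
c_k=c'_k+c''_{k-1}\geq\binom{N-1}{k}+\binom{N-1}{k-1}=\binom{N}{k}.
\]

Now let $m\geq1$ and take $a=\lceil m/(Ck)\rceil-1$. Then $N\geq m/k$, so $N\geq a+1$. Whether or not $F\succeq(1+x)^{a+1}$, we obtain $c_k\geq\binom{a+1}{k}$. This is the lower bound in \eqref{eq:sandwich}.

For \eqref{eq:lc} we may assume $c_{k+1}\neq0$, so that $c_k\geq1$ by \eqref{eq:ratio}. Then $c_k\geq(m/(Ck^2))^k$. Indeed, this is trivial if $m\leq Ck^2$, and otherwise follows from \eqref{eq:sandwich} and the inequality $\binom{n}{k}\geq(n/k)^k$ for $n\geq k$. Using \eqref{eq:ratio} again,
\[
\frac{c_{k-1}c_{k+1}}{c_k^2}\leq\frac{m^{k-1}}{(k-1)!}\cdot\frac{m}{k\,c_k}\leq\frac{(Ck^2)^k}{k!}\leq(3Ck)^k.\qedhere
\]
\end{proof}

\section{On modules over preprojective algebras}\label{sec:modules}

Until \S\ref{sub:quotients}, we work in an irreducible simply laced Weyl group $\widehat{W}$. Let $\alpha_i$ and $\omega_i$ be its simple roots and fundamental weights, with $(\alpha_i,\alpha_i)=2$. Let $\theta$ be the largest coefficient of a simple root in the highest root. Thus $\theta\leq6$, and $\theta=1$ in type $A$.

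The modules $V_w$ below are due to Geiss--Leclerc--Schr\"oer \cite{GLS} and Savage--Tingley \cite{ST}. Leclerc \cite{Leclerc} used the summands of $V_v/V_u$ to define frozen variables on open Richardson varieties. The link between the number of frozen variables and the second coefficient of $R_{u,v}$ is also known; see \cite{ELPSW}. We prove the properties that we need. The new steps are in \S\ref{sub:quotients} and \S\ref{sub:proof}.

\subsection{Standard facts}
Modules are finite-dimensional modules over the complex preprojective algebra of the Dynkin diagram. Let $L_i$ be the simple module at the vertex $i$, let $E_i$ be its injective hull, and put $E=\bigoplus_iE_i$. The dimension of $\Ext^1(M,N)$ is symmetric in $M$ and $N$ \cite[Lem.~1]{CB}.

Fix a vertex $i$. The preprojective relation at $i$ gives a complex
\begin{equation}\label{eq:complex}
M_i\longrightarrow\bigoplus_{j\sim i}M_j\longrightarrow M_i
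\end{equation}
which is exact as a functor of $M$. Its cohomology groups are
\[
H^0M=\Hom(L_i,M),\qquad H^1M=\Ext^1(L_i,M),\qquad H^2M=\Hom(M,L_i)^*.
\]
Let $M^-$ be the smallest submodule of $M$ such that $M/M^-$ is a sum of copies of $L_i$.

Replacing $M_i$ by the cokernel of the first map in \eqref{eq:complex} defines the reflection functor $\Sigma$, called $\Sigma_i^*$ in \cite[\S2.2]{BK}. It is right exact, it kills $L_i$, and it induces an isomorphism
\begin{equation}\label{eq:faithful}
\Hom(M,N)\cong\Hom(\Sigma M,\Sigma N)\qquad\text{if }H^0N=0.
\end{equation}
The natural map $\Sigma M\to M$ has image $M^-$ and kernel $H^1M$. Hence
\begin{equation}\label{eq:quotient}
\Sigma(M/U)\cong M^-/U^-\qquad\text{if }U\subseteq M\text{ and }H^1M=0.
\end{equation}

\subsection{Extremal submodules}
For a submodule $U\subseteq E_k$, put $\wt U=\omega_k-\sum_j(\dim U_j)\alpha_j$. Let $U^+\subseteq E_k$ be the largest submodule such that $U^+/U$ is a sum of copies of $L_i$. Put
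\[
a(U)=\dim U^+/U=\dim H^0(E_k/U),\qquad b(U)=\dim U/U^-=\dim H^2U.
\]
Since $E_k$ is injective, there is an exact sequence
\[
0\to H^0U\to H^0E_k\to H^0(E_k/U)\to H^1U\to0 .
\]
So $U=U^+$ implies $H^1U=0$. Moreover, taking the Euler characteristic of \eqref{eq:complex} gives $(\wt U,\alpha_i)=a(U)-b(U)$.

Every subspace between $U^-$ and $U^+$ is a submodule, and one of them has weight $s_i(\wt U)$. The set of weights of submodules of $E_k$ is therefore $\widehat{W}$-stable. It is bounded above by $\omega_k$ in dominance order, so it lies in the convex hull of $\widehat{W}\omega_k$. In particular,
\begin{equation}\label{eq:budget}
a(U)+b(U)=(\wt U^-,\alpha_i)\leq\theta.
\end{equation}

Suppose $s_iw>w$. Both $w\omega_k+\alpha_i$ and $s_iw\omega_k-\alpha_i$ are longer than $\omega_k$. So $b(U)=0$ if $\wt U=w\omega_k$, and $a(U)=0$ if $\wt U=s_iw\omega_k$. It follows that $U\mapsto U^+$ and $U\mapsto U^-$ are inverse bijections between the submodules of these two weights. By induction on $\ell(w)$, there is a unique submodule $V_{w,k}\subseteq E_k$ of weight $w\omega_k$. Putting $V_w=\bigoplus_kV_{w,k}\subseteq E$, we have $V_e=0$ and
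\begin{equation}\label{eq:demazure}
V_w=V_w^-=V_{s_iw}^-\ \subsetneq\ V_{s_iw}=V_w^+=V_{s_iw}^+\qquad\text{if }s_iw>w.
\end{equation}

For $u\leq v$, call a module $X$ \emph{admissible} for $(u,v)$ if it is a quotient of $V_v$ and $\Hom(V_u,X)=0$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $u\leq v$ if and only if $V_u\subseteq V_v$.
\item If $w=uz$ and $\ell(w)=\ell(u)+\ell(z)$, then $\Hom(V_u,E/V_w)=0$.
\item If $X$ is admissible for $(u,v)$, then $\Ext^1(V_v/V_u,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $v=e$. Otherwise let $s_iv<v$ and $u'=\min(u,s_iu)$. Then $u\leq v$ is equivalent to $u'\leq s_iv$. By \eqref{eq:demazure}, $V_u\subseteq V_v$ is equivalent to $V_{u'}\subseteq V_{s_iv}$. Now induct on $\ell(v)$.

(2) This is clear for $u=e$. If $s_iu<u$, then $s_iw<w$, so $H^0(E/V_w)=0$. By \eqref{eq:faithful} and \eqref{eq:quotient},
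\[
\Hom(V_u,E/V_w)\cong\Hom(V_{s_iu},E^-/V_{s_iw}),
\]
which vanishes by induction on $\ell(u)$.

(3) The group $\Ext^1(X,V_v)$ is a quotient of $\Hom(X,E/V_v)$, which vanishes by (2) because $X$ is a quotient of $V_v$. By symmetry $\Ext^1(V_v,X)=0$. Since $\Hom(V_u,X)=0$, the group $\Ext^1(V_v/V_u,X)$ embeds in $\Ext^1(V_v,X)$.
\end{proof}

\subsection{Frozen modules}
For $u\leq v$, let $\G(u,v)$ be the set of isomorphism classes of indecomposable summands of $V_v/V_u$. We call these modules \emph{frozen}. They are admissible, by Lemma~\ref{lem:basic}(2).

\begin{lemma}\label{lem:reflect}
Let $u\leq v$, let $t=s_i$ satisfy $tv<v$, and put $u'=\min(u,tu)$.
\begin{enumerate}
\item $L_i\in\G(u,v)$ if and only if $tu>u$ and $tu\not\leq tv$.
\item $\Sigma$ induces a bijection $\G(u,v)\setminus\{L_i\}\to\G(u',tv)$.
\item Suppose that $tu<u$ or $tu\not\leq tv$. If $X$ is indecomposable, admissible and not frozen for $(u,v)$, then $\Sigma X$ has the same three properties for $(u',tv)$.
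\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=V_v/V_u$. By \eqref{eq:quotient} we have $\Sigma P\cong V_{tv}/V_{u'}$, and $\Sigma$ takes quotients of $V_v$ to quotients of $V_{tv}$.

Suppose $tu<u$. Then $L_i$ is a quotient of $V_u$, so every admissible $X$ has $H^0X=0$. In particular $L_i$ is not frozen. By \eqref{eq:faithful}, $\Sigma$ is fully faithful on admissible modules, and $\Hom(V_{tu},\Sigma X)\cong\Hom(V_u,X)=0$. All three statements follow.

Suppose $tu>u$. The sum of the copies of $L_i$ in $P$ is $V_{tu}/V_u$, while $P^-=V_{tv}/V_u$. The module $L_i$ splits off from $P$ exactly when the former is not contained in the latter. With Lemma~\ref{lem:basic}(1), this proves (1).

Now let $X\not\cong L_i$ be indecomposable with $H^1X=0$, so that $\Sigma X\cong X^-\neq0$. The connecting map
\[
\Hom(L_i,X/X^-)\to\Ext^1(L_i,X^-)
\]
is surjective because $H^1X=0$, and injective because $L_i$ is not a summand of $X$. So $X$ is the universal extension of copies of $L_i$ by $X^-$. Universal extensions respect direct sums. Hence $X^-$ is indecomposable and determines $X$. If $X$ is admissible for $(u,v)$, then its submodule $X^-$ is admissible for $(u,tv)$.

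The module $L_i$ is admissible by \eqref{eq:demazure}. So $H^1P=0$ by Lemma~\ref{lem:basic}(3), and the previous paragraph proves (2). If $tu\not\leq tv$, then $L_i$ is a summand of $P$. Lemma~\ref{lem:basic}(3) then gives $H^1X=0$ for every admissible $X$, and (3) follows from the previous paragraph and (2).
\end{proof}

Comparing parts (1) and (2) with the left version of \eqref{eq:rec}, we obtain by induction on $\ell(v)$ that
\begin{equation}\label{eq:c1}
c_1(u,v)=\ell(u,v)-|\G(u,v)|\qquad\text{for }u\leq v\text{ in }\widehat{W}.
\end{equation}

\subsection{Quotients with many summands}\label{sub:quotients}
Call a module \emph{neutral} at $i$ if its complex \eqref{eq:complex} has no cohomology. Equivalently, it has no $\Hom$ or $\Ext^1$ with $L_i$ in either direction. The next lemma is the source of uniformity in the rank.

\begin{lemma}\label{lem:neutral}
Let $s_iv<v$, and let $M=X_1\oplus\dots\oplus X_m$ be a quotient of a single $V_{v,k}$. Then at most $\theta$ of the $X_j$ fail to be neutral at $i$.
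\end{lemma}

\begin{proof}
Let $Y$ be the sum of those $X_j$ with $H^2X_j\neq0$, and let $Z$ be the sum of the others. It suffices to show that
\[
\dim H^0Z+\dim H^1Z+\dim H^2Y\leq\theta .
\]
Let $U\subseteq V_{v,k}$ be the preimage of $Y$. Since $Z\cong V_{v,k}/U$ embeds in $E_k/U$, we have $a(U)\geq\dim H^0Z$. Since $H^1V_{v,k}=0$, the sequence
\[
0\to H^1Z\to H^2U\to H^2V_{v,k}
\]
is exact. The surjection $U\to Y$ extends to $V_{v,k}$, so the surjection $H^2U\to H^2Y$ factors through $H^2V_{v,k}$. Thus $b(U)\geq\dim H^1Z+\dim H^2Y$. Now apply \eqref{eq:budget}.
\end{proof}

We handle type $B$ at the same time by folding. Let $W$ be one of the following groups:
\begin{itemize}
\item $W=\widehat{W}$, in which case we put $r=1$;
\item the group of type $B_n$ fixed by the diagram automorphism of $\widehat{W}=S_{2n}$, in which case we put $r=2$.
\end{itemize}
Each simple reflection of $W$ has the form $t=\prod_{i\in O(t)}s_i$, where $O(t)$ is a set of at most $r$ pairwise nonadjacent vertices. It is a descent of $w\in W$ exactly when one, and then each, of these $s_i$ is. The Bruhat order of $W$ is the restriction of that of $\widehat{W}$ \cite[\S8.1]{BB}. From now on $F$ and $c_1$ are computed in $W$, while modules refer to $\widehat{W}$.

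If $u\leq v$ in $W$, with $tu>u$ and $tv<v$, then for each $i\in O(t)$ we have
\begin{equation}\label{eq:fold}
s_iu\leq s_iv\iff s_iu\leq tv\iff tu\leq tv.
\end{equation}
Indeed, $V_w$ and $V_{s_iw}$ differ only at the vertex $i$. So each of the first two conditions says that $V_{tu}\subseteq V_{tv}$ holds at the vertex $i$, and the third says that it holds at all vertices of $O(t)$. The diagram automorphism shows that the first condition does not depend on $i\in O(t)$.

\begin{lemma}\label{lem:many}
Let $u\leq v$ in $W$. Let $M=X_1\oplus\dots\oplus X_m$ be a quotient of a single $V_{v,k}$, where each $X_j$ is indecomposable, admissible and not frozen for $(u,v)$. Then $F_{u,v}\succeq(1+x)^{\lceil m/(r\theta)\rceil}$.
\end{lemma}

\begin{proof}
We induct on $\ell(v)$. If $v=e$, then $m=0$. Otherwise choose $t$ with $tv<v$.

Suppose that $tu<u$ or $tu\not\leq tv$, and put $u'=\min(u,tu)$. Then $F_{u,v}=F_{u',tv}$. Apply to $M$ the reflection functors at the vertices of $O(t)$, one after the other. The result is a quotient of $V_{tv,k}$. By Lemma~\ref{lem:reflect}(3) and \eqref{eq:fold}, it satisfies the hypotheses for $(u',tv)$ with the same $m$, so induction applies.

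Suppose instead that $u<tu\leq tv$, so that $F_{u,v}=F_{u,tv}+xF_{tu,tv}$. Let $M'$ be the sum of those $X_j$ which are neutral at every $i\in O(t)$. There are at least $m-r\theta$ of them, by Lemma~\ref{lem:neutral}. Both $V_v/V_{tv}$ and $V_{tu}/V_u$ are sums of modules $L_i$ with $i\in O(t)$. Neutrality therefore shows that $V_{tv,k}$ still surjects onto $M'$, and that $\Hom(V_{tu},M')=0$. So $M'$ is admissible for both $(u,tv)$ and $(tu,tv)$.

Let $X$ be an indecomposable summand of $M'$. Again by neutrality, both $\Hom(X,-)$ and $\Hom(-,X)$ turn the natural maps
\[
V_{tv}/V_{tu}\longleftarrow V_{tv}/V_u\longrightarrow V_v/V_u
\]
into isomorphisms. Hence if the identity of $X$ factors through one of these three modules, it factors through all of them. As $X$ is not frozen for $(u,v)$, it is frozen for neither $(u,tv)$ nor $(tu,tv)$.

We may assume $m\geq1$. By induction, both $F_{u,tv}$ and $F_{tu,tv}$ are coefficientwise at least $(1+x)^{\lceil m/(r\theta)\rceil-1}$, and the claim follows.
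\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sub:proof}
By multiplicativity we may assume that $W$ is irreducible. The case $\kappa=0$ is trivial. So is the case $1\leq\kappa\leq C$, because then $c_1(u,v)\geq1$. This disposes of types $F_4$, $H_3$ and $H_4$, where $\kappa\leq\ell(u,v)\leq60$. It also disposes of dihedral groups, where \eqref{eq:rec} gives $c_1=\max(\ell(u,v)-2,0)$ and so $\kappa\leq1$. The remaining groups are those of \S\ref{sub:quotients}.

Let $\hat c_1$ denote $c_1$ computed in $\widehat{W}$, and put $\hat\kappa=\hat c_1(u,v)-\hat c_1(us,v)$. We first check that $\kappa\leq\hat\kappa$, by induction on $\ell(v)$. Let $tv<v$, and use brackets for indicator functions. By \eqref{eq:fold}, $\hat c_1$ satisfies the same left recurrence on $W$ as $c_1$, except that the added term $[tu\leq tv]$ is multiplied by $|O(t)|$. We go through the cases of Lemma~\ref{lem:mono}.
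\begin{itemize}
\item If $t$ is a left descent of both $u$ and $us$, then $\kappa$ and $\hat\kappa$ equal their values for $(tu,tv)$.
\item If $t$ is a left descent of neither, then they exceed their values for $(u,tv)$ by $\epsilon$ and $|O(t)|\epsilon$ respectively, where $\epsilon=[tu\leq tv]-[tus\leq tv]\geq0$.
\item If $tu=us$, then $\kappa=[tu\leq tv]$ and $\hat\kappa=|O(t)|\kappa$.
\end{itemize}
In each case $\kappa\leq\hat\kappa$ follows.

The natural map $V_{us}\to V_v/V_u$ is nonzero. So some member of $\G(u,v)$ is not admissible for $(us,v)$, and therefore does not lie in $\G(us,v)$. Put $\mathcal{N}=\G(us,v)\setminus\G(u,v)$. Then \eqref{eq:c1} gives
\[
\kappa\leq\hat\kappa=|O(s)|+|\G(us,v)|-|\G(u,v)|\leq r-1+|\mathcal{N}|.
\]
The members of $\mathcal{N}$ are admissible for $(u,v)$ by Lemma~\ref{lem:basic}(2). We have $V_{us,k}=V_{u,k}$ for $k\notin O(s)$, so each of them is a summand of $V_{v,k}/V_{us,k}$ for some $k\in O(s)$. By the Krull--Schmidt theorem, some $V_{v,k}$ therefore surjects onto a direct sum of at least $|\mathcal{N}|/r$ members of $\mathcal{N}$.

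Now apply Lemma~\ref{lem:many}. In simply laced types it gives $F_{u,v}\succeq(1+x)^{\lceil\kappa/\theta\rceil}$, and $\theta\leq C$. In type $B$ it gives $F_{u,v}\succeq(1+x)^{\lceil(\kappa-1)/4\rceil}$, which suffices because $\kappa>60$. \qed

\section{Examples}\label{sec:examples}

We repeatedly use that $F_{w,\gamma}=1$ when $\gamma$ is a product of distinct simple reflections and $w\leq\gamma$. This is immediate from \eqref{eq:rec}.

\begin{example}\label{ex:infinite}
Let $\Gamma$ be a graph on $\{1,\dots,n\}$ with no isolated vertex. Let $W$ have $m(s_i,s_j)=\infty$ when $ij$ is an edge, and $m(s_i,s_j)=2$ for all other $i\neq j$. Put $\gamma=s_1\cdots s_n$. The word $\gamma\gamma$ is reduced, and applying \eqref{eq:rec} to its second half gives
\[
F_{e,\gamma^2}=\sum_{T\subseteq\{1,\dots,n\}}x^{|T|}F_{w_T,\gamma},
\]
where $w_T$ is the product of the $s_i$ with $i\in T$, in decreasing order. We have $w_T\leq\gamma$ exactly when $T$ is independent. Thus $F_{e,\gamma^2}=I_\Gamma$.

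Complete graphs give $1+Nx$. For $k\geq2$, joining $k+1$ independent vertices to every vertex of $k-1$ disjoint copies of $K_N$ gives
\[
(1+Nx)^{k-1}+(1+x)^{k+1}-1.
\]
Here $c_{k-1}c_{k+1}/c_k^2\to\infty$ as $N\to\infty$.
\end{example}

By Corollary~\ref{cor:finite}, symmetric groups do not realize the independence polynomial of a triangle. We will use the fact that they do realize those of bipartite graphs.

\begin{lemma}\label{lem:bipartite}
If $\Gamma$ is bipartite, then $I_\Gamma=F_{u,v}$ for some $u\leq v$ in a symmetric group.
\end{lemma}

\begin{proof}
Let the parts be $A$ and $B=\{1,\dots,|B|\}$, with all isolated vertices placed in $A$. We use the tableau criterion \cite[Thm.~2.6.3]{BB}: $u\leq v$ if and only if, for each $k$, the sorted set of the first $k$ entries of $u$ is entrywise at most that of $v$.

\emph{A vertex of $A$.} Fix $p\geq\max(3,|B|+1)$. In $S_{2p}$, put
\begin{align*}
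u_0&=[\,p,\ \ p-1,2p,\ \ p-2,2p-1,\ \ \dots,\ \ 1,p+2,\ \ p+1\,],\\
\gamma&=[\,2,3,\dots,p,\ 2p,\ 1,\ p+1,\dots,2p-1\,],
\end{align*}
and $v_0=s_p\gamma u_0$. For $1\leq i<p$, call the pair of positions $(2i,2i+1)$ the $i$-th \emph{port}. Both $u_0$ and $v_0$ are increasing on each port. For a set $S$ of ports, let $u_S$ be obtained from $u_0$ by swapping the two entries in each port of $S$. We claim that
\begin{equation}\label{eq:vertex}
F_{u_S,v_0}=\begin{cases}1+x&\text{if }S=\varnothing,\\1&\text{otherwise.}\end{cases}
\end{equation}

The permutation $\gamma$ is a Coxeter element. Its inversions are the pairs $(i,p+1)$ with $i\leq p$ and the pairs $(p,i)$ with $i>p$. As $u_0$ starts with $p$ and ends with $p+1$, we get $\ell(\gamma u_0)=\ell(\gamma)+\ell(u_0)$. Hence $F_{u_0,\gamma u_0}=F_{e,\gamma}=1$ and $F_{s_pu_0,\gamma u_0}=F_{s_p,\gamma}=1$. The left recurrence gives
\[
F_{u_S,v_0}=F_{u_S,\gamma u_0}+xF_{s_pu_S,\gamma u_0},
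\]
which settles the case $S=\varnothing$. If the $i$-th port lies in $S$, then the first $2i$ entries of $u_S$ and of $\gamma u_0$ form the same set, and this set contains $p$ but not $p+1$. So for $S\neq\varnothing$ we have $u_S\leq\gamma u_0$ and $s_pu_S\not\leq\gamma u_0$. Lemma~\ref{lem:mono} gives $F_{u_S,\gamma u_0}=1$, proving \eqref{eq:vertex}.

\emph{A vertex of $B$ of degree $d$.} In $S_{2d}$, put $\sigma=s_1s_3\cdots s_{2d-1}$ and $\tau=s_2s_4\cdots s_{2d-2}$, and let
\begin{align*}
y&=[\,2,4,\dots,2d-2,\ 1,2d,\ 3,5,\dots,2d-1\,],\\
z=\tau y&=[\,3,5,\dots,2d-1,\ 1,2d,\ 2,4,\dots,2d-2\,].
\end{align*}
For $h\leq\sigma$, lengths add in the product $h\tau y$, so $F_{y,hz}=F_{e,h\tau}=1$. Comparing the first $d$ entries shows that $ys_d\leq hz$ if and only if $h=\sigma$. In that case $F_{ys_d,hz}=1$ by Lemma~\ref{lem:mono}.

Let $S_{2d}$ act on a window of $2d$ consecutive positions of a larger symmetric group. Suppose that $u$ is increasing on the window and that $\ell(vz)=\ell(v)+\ell(z)$. Running \eqref{eq:rec} along a fixed reduced word of $z$ gives
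\[
F_{uy',vz}=\sum_{w\in S_{2d}}\mu(y',w)F_{uw,v}\qquad(y'\in S_{2d}),
\]
with coefficients $\mu(y',w)\in\mathbb{N}[x]$ independent of $u$ and $v$. Take $u=e$ and $v=h\leq\sigma$, and apply M\"obius inversion. For $w\leq\sigma$ we find $\mu(y,w)=\delta_{w,e}$ and $\mu(ys_d,w)=\delta_{w,\sigma}$. So if $u$ and $v$ are both increasing on the window, then
\begin{equation}\label{eq:window}
F_{uy,vzs_d}=F_{u,v}+xF_{u\sigma,v}+\bigl(\text{multiples of }F_{uw,v}\text{ with }w\in S_{2d},\ w\not\leq\sigma\bigr).
\end{equation}

\emph{Assembly.} Take the direct sum of $|A|$ copies of the pair $(u_0,v_0)$, one block for each vertex of $A$. Interleave the blocks in the same way in both permutations, as follows. List the first entries of all blocks, then all first ports, then all second ports, and so on, and finally the last entries. For $b\in B$, begin the list of $b$-th ports with those of the neighbours of $b$, in increasing order of block. These ports form the window of $b$.

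The resulting permutations $u$ and $v$ are increasing on every window. They lie in one coset $W'\pi$, where $W'=(S_{2p})^A$ and the interleaving $\pi$ is the minimal coset representative. By \eqref{eq:rec}, right multiplication by $\pi$ does not change the polynomials $F$ of $W'$.

Apply \eqref{eq:window} to each window in turn. The extra terms lead to polynomials $F_{u',v}$ with $u'\geq u$ and $u'\notin W'\pi$. These vanish, since $[u,v]\subseteq W'\pi$. By \eqref{eq:vertex}, the remaining terms add up to
\[
\sum_{T\subseteq B}x^{|T|}(1+x)^{|A\setminus N(T)|}=I_\Gamma(x),
\]
where $N(T)$ is the set of neighbours of $T$.
\end{proof}

\begin{example}\label{ex:exponential}
We use graphs of the kind introduced by Bhattacharyya and Kahn \cite{BhK}. For $k\geq2$, take $k-1$ disjoint edges $a_ib_i$ and two further vertices, each adjacent to every $b_i$. By Lemma~\ref{lem:bipartite}, some interval in a symmetric group has
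\[
F_{u,v}=(1+2x)^{k-1}+(2x+x^2)(1+x)^{k-1}.
\]
Here $c_{k+1}=1$, $c_k=k+1$ and $c_{k-1}>2^{k-1}$. So the factor in \eqref{eq:lc} must exceed $2^{k-1}/(k+1)^2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. For $(2)\Rightarrow(3)$, let $\mathcal{P}$ be the set of $f\in\mathbb{Z}[x]$ such that, for some $n\geq0$, the polynomial $(1+x)^nf$ is the independence polynomial of a bipartite graph with both parts of size $n$.

The set $\mathcal{P}$ contains $1$ and $1+x$, and disjoint unions show that it is closed under products. It is also closed under $(f_1,f_2)\mapsto f_1+f_2-1$. To see this, take graphs $\Gamma_j$ for $f_j$ with parts $A_j,B_j$ of size $n_j$, and add all edges between $A_1$ and $B_2$. An independent set of the new graph avoids $A_1$ or $B_2$, so its independence polynomial is
\[
(1+x)^{n_2}I_{\Gamma_1}+(1+x)^{n_1}I_{\Gamma_2}-(1+x)^{n_1+n_2}.
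\]
Thus $\mathcal{M}=\mathcal{P}-1$ is an additive monoid containing $(1+jx)^i-1$ for all $i,j\geq1$.

Let $\Lambda=\mathbb{Z}x\oplus\dots\oplus\mathbb{Z}x^d$. We claim that if $f,h\in\Lambda$ and all $d$ coefficients of $h$ are positive, then $f+Nh\in\mathcal{M}$ for all large $N$. As $j\to\infty$, we have $j^{-i}((1+jx)^i-1)\to x^i$. So we can fix $j$ such that $h$ lies in the interior of the cone spanned by the polynomials $p_i=(1+jx)^i-1$, $1\leq i\leq d$. These span a sublattice $\Lambda'$ of finite index in $\Lambda$.

The polynomials $(1+x)^i-1$ form a basis of $\Lambda$. Hence each of the finitely many cosets of $\Lambda'$ has a representative in $\mathcal{M}$; fix one for each coset. For large $N$, the difference between $f+Nh$ and its representative lies both in $\Lambda'$ and in the cone. It is then a nonnegative integer combination of the $p_i$, which proves the claim.

Now assume (2). By P\'olya's theorem \cite[\S2.24]{HLP}, all coefficients of $(1+x)^Kg$ are positive for some $K$. Put $h=x(1+x)^K$. By the claim, both $1+Nh$ and $g(1+Nh)=1+(g-1)+Ngh$ lie in $\mathcal{P}$ for large $N$. After adding isolated vertices to one of the two graphs, $g$ becomes a quotient of independence polynomials of bipartite graphs. Lemma~\ref{lem:bipartite} gives (3).

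Finally, $R_{u,v}(q)=(q-1)^{\ell(u,v)}F_{u,v}(q/(q-1)^2)$ is monic, has constant term $\pm1$, and has no positive root other than $1$. So its other roots are algebraic units with no positive real conjugate. Conversely, let $\zeta$ be such a unit. Then $\eta=\zeta+\zeta^{-1}-2$ is an algebraic integer with no conjugate in $[0,\infty)$. The reversal $g$ of its minimal polynomial satisfies (2) and vanishes at $1/\eta=\zeta/(\zeta-1)^2$. By (3), $\zeta$ is a root of a nonzero $R$-polynomial of a symmetric group.
\end{proof}

\section*{Statement on AI use}
The results and text of this note were produced by an AI system. None of the proofs relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{BK} P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory \textbf{16} (2012), 152--188.

\bibitem{BhK} A.~Bhattacharyya and J.~Kahn, \emph{A bipartite graph with non-unimodal independent set sequence}, Electron. J. Combin. \textbf{20} (2013), P11.

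\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Brenti98} F.~Brenti, \emph{Kazhdan--Lusztig and $R$-polynomials from a combinatorial point of view}, Discrete Math. \textbf{193} (1998), 93--116.

\bibitem{Brenti24} F.~Brenti, \emph{Some open problems on Coxeter groups and unimodality}, arXiv:2410.09897.

\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{ELPSW} J.~Ellenberg, N.~Libedinsky, D.~Plaza, J.~Simental and G.~Williamson, \emph{Bruhat intervals that are large hypercubes}, arXiv:2601.01235.

\bibitem{Gaetz} C.~Gaetz, \emph{A counterexample to a log-concavity conjecture of Brenti}, arXiv:2608.13836.

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. \textbf{228} (2011), 329--433.

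\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{LS} T.~Lam and D.~E.~Speyer, \emph{Cohomology of cluster varieties II: acyclic case}, J. Lond. Math. Soc. (2) \textbf{108} (2023).

\bibitem{Leclerc} B.~Leclerc, \emph{Cluster structures on strata of flag varieties}, Adv. Math. \textbf{300} (2016), 190--228.

\bibitem{Polo} P.~Polo, \emph{Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups}, Represent. Theory \textbf{3} (1999), 90--104.

\bibitem{ST} A.~Savage and P.~Tingley, \emph{Quiver Grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. \textbf{251} (2011), 393--429.

\end{thebibliography}

\end{document}
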